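\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{observ}[theor]{Observation}
\newtheorem{rem}[theor]{Remark}

\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\ver}{\operatorname{ver}}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\O{\mathcal O}
\def\bA{\mathbf A}
\def\ba{\mathbf a}

\title[Sparse Mather stability and discriminants]{Mather stability for sparse polynomial maps, and singularities of discriminants in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
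For a finite set $A\subset\Z^n$, we ask up to which codimension the Laurent polynomials supported at $A$ versally deform their own singularities, so that the $A$-discriminant is made of the standard local models. For every $n$, this codimension and the number of lattice cosets needed to cover $A$ without covering $\Z^n$ are bounded in terms of each other. In codimensions up to $n$ we give an explicit sufficient condition. We deduce that a general sparse map $(\C^*)^n\to\C^p$ is stable in all of Mather's nice dimensions, once each support generates the lattice and lies on no hypersurface of degree $2p$. The proofs rest on two results about ranks of multivariate Vandermonde matrices, one of which is a uniform theorem of Skolem--Mahler--Lech type in $\Z^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

{\bf The question: is a general sparse map stable?}
We call a holomorphic map \emph{stable} if all its multigerms are stable. For a map of surfaces, this means that it has only folds, cusps and double folds \cite{whitney}. Mather \cite{mather} found the \emph{nice dimensions} $(n,p)$, in which a generic map from an $n$-fold to a $p$-fold is stable. They include $n=p\le8$ and all pairs with $p\le5$. A family of polynomial maps is only finite-dimensional, so its general member may fail to be generic in this sense.

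Put $T=(\C^*)^n$. For finite $A\subset\Z^n$, let $\C^A$ be the space of Laurent polynomials $\sum_{a\in A}c_ax^a$. Given supports $A_1,\ldots,A_p$ containing $0$, is the general map $(f_1,\ldots,f_p):T\to\C^p$ with $f_i\in\C^{A_i}$ stable?

It is stable in the nice dimensions when the supports have a common part generating $\Z^n$. This is Mather's theorem on generic projections \cite{matherproj}, in the form given by Ichiki \cite{ichiki}. Plane maps of given degrees are studied in detail in \cite{fjr}. For unrelated supports the question is raised, in the case $n=p=2$, by Esterov, Vladimirov and Yuran \cite{evy}; see \cite{hilani} for the tropical side of this case. They solve a simpler version, on projections of surfaces, by describing the singularities of the discriminant of $\C^A$ in codimension 2 for $A\subset\Z$. We treat any number of variables and any codimension.

\begin{defin}
Let $A\subset\Z^n$ be finite.

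-- $A$ is \emph{reduced} if its differences generate $\Z^n$. It is \emph{$k$-fold reduced} if $A\setminus\Pi$ is reduced for every (possibly empty) affine subspace $\Pi\subset\R^n$ of dimension at most $k-2$.

-- $A$ is \emph{$d$-dense} if no nonzero polynomial of degree at most $d$ vanishes on it.

-- The \emph{covering number} $\cov A$ is the least number of cosets of subgroups of $\Z^n$, of any ranks, whose union contains $A$ but is not the whole $\Z^n$.
\end{defin}

\begin{theor}[\ref{thmaps}]\label{intromaps}
Let $(n,p)$ be nice dimensions, and let $A_1,\ldots,A_p\subset\Z^n$ contain $0$, be reduced and be $2p$-dense. Then the general map $T\to\C^p$ with these supports is stable. For $p=2$ it is enough that the supports be reduced and $3$-dense.
\end{theor}

The supports need not share a nonconstant monomial, and need not contain neighboring lattice points.

\vspace{1ex}

{\bf Reduction to discriminants in several variables.}
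The \emph{$A$-discriminant} $D_A\subset\C^A$ is the closure of the set of $f$ such that $\{f=0\}$ has a singular point in $T$ \cite{gkz}. Call $f$ \emph{versal} if $\C^A$ maps onto the global Tjurina algebra $\C[x^{\pm1}]/(f,\partial f/\partial x_1,\ldots,\partial f/\partial x_n)$. Near a versal $f$, the branches of $D_A$ that come from its singular points are mutually transversal copies of the discriminants of these singularities (Corollary \ref{corshape}). So the basic invariant is
$$\ver A:=\mbox{the codimension of the closure of the set of non-versal }f\in\C^A.$$

\begin{theor}[\ref{mainth}(a) and \ref{corconverse}]\label{introcov}
1. For all $n$ and $k$ there is a constant $C$ such that $\cov A>C$ implies $\ver A>k$ for every finite $A\subset\Z^n$.

2. Conversely, $\ver A\le(n+1)\,2^{\cov A}$.
\end{theor}

Thus, in every dimension, the discriminant is standard up to a high codimension exactly when the support is hard to cover by cosets. For $k\le n$ there is an explicit condition, which asks much less of the arithmetic of $A$.

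\begin{theor}[\ref{mainth}(b)]\label{introexpl}
Let $k\le n$. If $A\subset\Z^n$ is $k$-fold reduced and $d$-dense, then $\ver A>k$. Here one can take $d=3$ for $k=2$, $d=2k$ for $k\le6$, and $d=d(n,1,k)$ from Definition \ref{defnice} in general.
\end{theor}

For instance, let $n\ge2$, let $A$ lie on no cubic, and let it stay reduced after deleting any one point. Then, away from the discriminants of the faces of $A$, all transversal singularities of $D_A$ in codimension 2 are nodes and ordinary cusps.

\begin{rem}\label{remintro}
1. In Theorem \ref{introexpl}, ``$k$-fold'' cannot be replaced with ``$(k-1)$-fold'', the range cannot be extended to $k=n+2$, and for $n=k=2$ the cubic cannot be replaced with a conic. See Section \ref{secexa}.

2. The usual way to secure versality is to assume that $A$ contains a large block of consecutive monomials, or to assume the required separation of jets outright; compare \cite{jems}. The singular locus of the hyperdeterminant is described in \cite{wz}. The cuspidal locus of $D_A$ for arbitrary $A$ is studied in \cite{forsgard}, where conics containing $A$ already play a role.

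3. For $n=1$ and $k=2$, the hypothesis of \cite{evy} is much weaker than that of Theorem \ref{introcov}, whose constant is computable but huge. Unlike \cite{evy}, we do not describe the singularities of $D_A$ that come from the toric boundary, and we do not enumerate singular points.
\end{rem}

As in \cite{evy}, the heart of the matter is the rank of a Vandermonde type matrix. Its degeneracy loci are poorly understood even in one variable \cite{fs}. In several variables we prove the following.

\begin{theor}[\ref{thcov}]\label{introrank}
For all $n$ and $\ell$ there is a constant $C$ with the following property. Let $x_1,\ldots,x_s\in T$ be distinct, let $\sum(m_j+1)\le\ell$, and let $\cov A>C$. Then the matrix $(a^\alpha x_j^a)$, with rows indexed by $j$ and $|\alpha|\le m_j$ and with columns indexed by $a\in A$, has full row rank.
\end{theor}

For $n=1$ this follows from Schmidt's uniform version of the Skolem--Mahler--Lech theorem \cite{schmidt}. In several variables, the results on polynomial-exponential equations in \cite{laurent,ss} depend on the equation or on the degree of a number field containing the $x_j$. We need a bound that is independent of both.

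\vspace{1ex}

{\bf Singularities of projections.}
The theorem of \cite{evy} on projections of surfaces extends as follows.

\begin{theor}[\ref{thproj}]\label{introproj}
Let $k\le6$, let $N\subset\Z^k\times\Z^n$ be finite, and let its image $A\subset\Z^n$ satisfy the hypothesis of Theorem \ref{introcov}.1 or of Theorem \ref{introexpl}. Then, for general $f\in\C^N$, the projection $\{f=0\}\to(\C^*)^k$ is stable.
\end{theor}

Section 2 deals with Vandermonde matrices and Section 3 with discriminants. Section 4 contains the applications to maps and projections, and the examples.

\section{Ranks of multivariate Vandermonde matrices}

\begin{defin}
A \emph{quasipolynomial} is a function on $\Z^n$ of the form
$$\varphi(a)=\sum_{j=1}^sP_j(a)\,x_j^a,\qquad s\ge1,$$
where the \emph{bases} $x_j\in T$ are distinct and the \emph{coefficients} $P_j$ are nonzero polynomials. Its \emph{weight} is $\sum_j(\deg P_j+1)$.
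\end{defin}

The functions $a^\alpha x^a$ are linearly independent on $\Z^n$, so a quasipolynomial is never identically zero.

\begin{observ}\label{obsjets}
Put $\partial_i=x_i\,\partial/\partial x_i$. For $f=\sum c_ax^a$ we have $\sum_ac_a\varphi(a)=\sum_j(P_j(\partial)f)(x_j)$. Hence the following are equivalent:

-- the matrix in Theorem \ref{introrank} has full row rank;

-- elements of $\C^A$ realize all tuples of $m_j$-jets at the points $x_j$;

-- no quasipolynomial with bases among the $x_j$ and with $\deg P_j\le m_j$ vanishes on $A$.

In particular, $A$ is $d$-dense if and only if $\C^A$ realizes all $d$-jets at one, and then at every, point of $T$.
\end{observ}

\subsection{Rigidity of degenerate configurations}

Differentiating a linear relation and taking a Wronskian is the method of \cite{bm,voloch} for unit equations over function fields. Our point is that a family of small codimension has so many tangent directions that first derivatives almost suffice. This keeps the degree of the Wronskian down to the weight.

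\begin{prop}\label{proprigid}
Let $\varphi=\sum_{j=1}^sP_j(a)x_j^a$, $s\ge2$, run over an irreducible algebraic family of quasipolynomials of weight at most $d$, all vanishing on a $d$-dense set $A$. Let $Y\subset T^s$ be the closure of the set of tuples $(x_1,\ldots,x_s)$. If $s\le3$ or $\codim Y<2n$, then some ratio $x_i/x_j$, $i\ne j$, is constant on $Y$. For $s=2$ it is enough that $A$ be $(d-1)$-dense.
\end{prop}

\begin{proof}
Assume that no ratio is constant. We work at a general point of the family. There the family is smooth, it maps submersively to $Y$, and the degrees $m_j=\deg P_j$ are locally constant. A local vector field $v$ on the family defines linear forms $l_j^v(a)=\langle a,v(\log x_j)\rangle$. The functions
$$v\varphi=\sum_j\bigl(l_j^vP_j+\ldots\bigr)x_j^a,\qquad v^2\varphi=\sum_j\bigl((l_j^v)^2P_j+\ldots\bigr)x_j^a$$
vanish on $A$. The dots stand for terms of degree at most $m_j$ and $m_j+1$ respectively.

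For $b\in\C^n$, let $U_b\subset\C^s$ be spanned by $(1,\ldots,1)$ and all vectors $l^v(b)=(l_1^v(b),\ldots,l_s^v(b))$. No ratio is constant, so for general $b$ no two coordinates coincide on $U_b$.

We claim that $\codim U_b\le1$ for general $b$. For $s\le3$ this holds because $\dim U_b\ge2$. Let $\codim Y<2n$, and suppose that $\dim U_b^\perp\ge2$ for general $b$. After renumbering, $U_b^\perp$ maps onto the first two coordinates for general $b$. For $\mu\in U_b^\perp$, the tensor $\mu\otimes b\in\C^s\otimes\C^n$ annihilates the tangent space of $Y$, written in logarithmic coordinates. So the conormal space of $Y$ maps onto $\C^2\otimes\C^n$, which contradicts $\codim Y<2n$.

Fix a general $b$. If $U_b=\C^s$, which is always so for $s=2$, choose $v_1,\ldots,v_{s-1}$ such that $(1,\ldots,1)$ and the $l^{v_i}(b)$ form a basis. Consider the $s$ functions $\varphi,v_1\varphi,\ldots,v_{s-1}\varphi$.

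If $U_b$ is a hyperplane, it is not a subalgebra of $\C^s$, since a unital subalgebra that separates the coordinates is the whole $\C^s$. So the coordinatewise square of some $l^v(b)$ is not in $U_b$. Choose $v_1,\ldots,v_{s-2}$ such that $(1,\ldots,1)$ and the $l^{v_i}(b)$ form a basis of $U_b$. Consider the $s$ functions $\varphi,v_1\varphi,\ldots,v_{s-2}\varphi,v^2\varphi$.

In both cases, let $W(a)$ be the determinant of the $s\times s$ matrix of polynomial coefficients of the chosen functions. For $a\in A$ the nonzero vector $(x_j^a)_j$ is in the kernel of this matrix, so $W$ vanishes on $A$. The degree of $W$ is at most $\sum m_j+s-1$ in the first case and at most $\sum m_j+s$ in the second. Its homogeneous part of this degree is the product of the leading forms of the $P_j$ and of a determinant that does not vanish at $b$. So $W\ne0$, which contradicts the density of $A$.
\end{proof}

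\subsection{Supports with a large covering number}

\begin{theor}\label{thcov}
1. For all $n$ and $\ell$ there is a constant $C(n,\ell)$ such that $\cov A\le C(n,\ell)$ whenever a quasipolynomial of weight at most $\ell$ vanishes on $A\subset\Z^n$.

2. Some quasipolynomial with constant coefficients and at most $2^{\cov A}$ bases vanishes on $A$.
\end{theor}

The proof of part 1 combines three known devices. We remove the unknown coefficients by a determinant, as in \cite{ss}. We use Galois conjugates against bases of large degree, as in \cite{schmidt}. We use Skolem's $p$-adic periodicity against bases of small degree. The deep input is the following.

\begin{theor}[{\cite[Theorem 1.1]{ess}}]\label{thess}
Let $G\subset(\C^*)^h$ be a subgroup of finite rank $\rho$, and let $c_1,\ldots,c_h\in\C^*$. The equation $c_1y_1+\cdots+c_hy_h=1$ has at most $\exp((6h)^{3h}(\rho+1))$ solutions $y\in G$ for which no nonempty subsum of the left hand side vanishes.
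\end{theor}

\begin{lemma}\label{lempadic}
Let $\psi$ be a quasipolynomial on $\Z^m$ with $q$ bases, whose bases and coefficients are defined over a number field $K$ of degree $D$. Then there is a residue class modulo $M\Z^m$ in which the zeros of $\psi$ lie on at most $q^2$ affine hyperplanes. Here $M$ is bounded in terms of $D$, $m$ and the weight of $\psi$.
\end{lemma}

\begin{proof}
Let $K_v$ be the completion of $K$ at a prime above 2, with uniformizer $\pi$ and residue field $\mathbb F$. Then $|\mathbb F|\le2^D$.

Let $\theta:\Z^m\to K_v$ be a nonzero bounded function whose shifts span a space $V$ of dimension $b<\infty$. Shifts preserve the supremum norm, so they act on its unit ball $V_0\subset V$, which is a lattice of rank $b$. With $M_0=|GL_b(\mathbb F)|$, the subgroup $M_0\Z^m$ acts trivially on $V_0/\pi V_0$. Scale $\theta$ to have norm 1. Then $\theta\bmod\pi$ is $M_0$-periodic and nonzero. So $|\theta|_v$ is a nonzero constant on some residue class modulo $M_0\Z^m$.

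Write each base as $\pi^\nu\eta$, where $\nu\in\Z^m$ and $\eta$ is a vector of units, and collect the terms with the same $\nu$:
$$\psi(\ba)=\sum_\nu\pi^{\langle\nu,\ba\rangle}\psi_\nu(\ba).$$
Every $\psi_\nu$ that occurs is a nonzero bounded function, and the dimension of the span of its shifts is bounded in terms of $m$ and the weight. Apply the previous paragraph to the first $\psi_\nu$. Then apply it to the restriction of the second one to the residue class obtained (unless this restriction is zero), and so on. We get a residue class of bounded modulus on which every $|\psi_\nu|_v$ is constant, and the first of these constants is nonzero.

At a zero of $\psi$ in this class, two nonzero summands have the same absolute value. This prescribes the value of $\langle\nu-\nu',\ba\rangle$ for some pair $\nu\ne\nu'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcov}]
Part 2. Let cosets $b_i+\Lambda_i$, $i=1,\ldots,\cov A$, cover $A$ and miss a point $b$. Choose $\xi_i\in T$ with $\xi_i^a=1$ for $a\in\Lambda_i$ and $\xi_i^{b-b_i}\ne1$. The function $\prod_i(\xi_i^{a-b_i}-1)$ vanishes on $A$ but not at $b$.

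Part 1. Below, ``bounded'' means bounded in terms of $n$ and $\ell$ only.

\emph{Step 1: rational coefficients.} The matrix $(a^\alpha x_j^a)$, $|\alpha|\le m_j$, fails to have full row rank for some distinct $x_j$ and some $m_j$ with $\sum(m_j+1)\le\ell$. This condition on $(x_1,\ldots,x_s)$ is defined over $\Q$, so we may assume that the $x_j$ are algebraic. Let $u_1,\ldots,u_N$ be the functions $a^\alpha x_j^a$, and put
$$\Delta(\ba)=\det\bigl(u_i(a_t)\bigr)_{i,t},\qquad\ba=(a_1,\ldots,a_N)\in\Z^m,\quad m=nN.$$
The $u_i$ are independent on $\Z^n$ and dependent on $A$. So $\Delta$ is not identically zero, and it vanishes on $A^N$. It is a quasipolynomial on $\Z^m$ with $q$ algebraic bases and with coefficients in $\Q[\ba]$. The numbers $N$, $q$ and the weight of $\Delta$ are bounded.

\emph{Step 2: the choice of a field.} Let $g(D)$ be a function depending only on $n$ and $\ell$, to be specified in Step 4. Start with $K=\Q$. As long as some ratio of two bases of $\Delta$ is not $K$-rational but has at most $g([K:\Q])$ conjugates over $K$, adjoin its coordinates to $K$. This stops after at most $q^2$ steps, at a field $K$ of bounded degree $D$. Grouping the bases with $K$-rational ratios, we write
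$$\Delta(\ba)=\sum_{i=1}^rz_i^{\ba}\,\Delta_i(\ba).$$
Here the $\Delta_i$ are quasipolynomials defined over $K$, and every $z_i/z_j$ with $i\ne j$ has more than $g(D)$ conjugates over $K$.

By Lemma \ref{lempadic}, there is a residue class $\Gamma=\Gamma_1\times\cdots\times\Gamma_N$ modulo $M\Z^m$ in which the zeros of $\Delta_1$ lie in at most $q^2$ cosets of infinite index. Here $M\le M(D)$, where the function $M(D)$ depends only on $n$ and $\ell$.

\emph{Step 3: the other zeros.} Let $\Delta(\ba)=0$ and $\Delta_1(\ba)\ne0$; then $r\ge2$. Take $\sigma_1,\ldots,\sigma_r\in\operatorname{Gal}(\bar\Q/K)$ and apply them to the equation $\Delta(\ba)=0$. They fix the numbers $\Delta_i(\ba)$, so the matrix $((\sigma_tz_i)^{\ba})_{t,i}$ is degenerate:
$$\sum_{\pi\in S_r}\operatorname{sgn}(\pi)\,w_\pi^{\ba}=0,\qquad w_\pi=\prod_{t=1}^r\sigma_t(z_{\pi(t)}).$$
Take a minimal vanishing subsum and divide it by one of its terms. By Theorem \ref{thess} for a group of rank at most $m$, the ratio of two of its terms has a bounded number of possible values. Hence all such $\ba$ lie in at most $c$ cosets of subgroups of the form $\{\ba\mid(w_\pi/w_{\pi'})^{\ba}=1\}$, $\pi\ne\pi'$. The constant $c$ depends only on $n$ and $\ell$, and not on $g$, $K$ or the $\sigma_t$. The index of such a subgroup is the order of $w_\pi/w_{\pi'}$ in $(\C^*)^m$.

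\emph{Step 4: the choice of conjugates.} Put
$$c'=c+q^2,\qquad I=c'M(D)^n,\qquad g(D)=(q!)^2\,I^{N(m+1)}.$$
Choose the $\sigma_t$ independently and uniformly in the Galois group of a finite Galois extension of $K$ containing the coordinates of all $z_i$. Let $\pi(t)\ne\pi'(t)$, and fix all automorphisms except $\sigma_t$. Then $w_\pi/w_{\pi'}$ is uniformly distributed over more than $g(D)$ points. The group $(\C^*)^m$ has at most $I^{N(m+1)}$ points of order at most $I^N$. So $w_\pi/w_{\pi'}$ is one of them with probability less than $(q!)^{-2}$. Hence, for some choice of the $\sigma_t$, all these ratios have order greater than $I^N$, possibly infinite.

We conclude that $A^N\cap\Gamma$ is covered by at most $c'$ cosets of subgroups of index greater than $I^N$.

\emph{Step 5: from $A^N$ to $A$.} Suppose that $\cov A>M^n+c'$. For a subgroup $\Lambda\subset(\Z^n)^N$, let $\Lambda_t\subset\Z^n$ consist of the $t$-th components of those elements of $\Lambda$ whose first $t-1$ components vanish. The index of $\Lambda$ is the product of the indices of the $\Lambda_t$. Assign to each of our cosets a number $t$ such that its $\Lambda_t$ has index greater than $I$.

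We choose $a_1,\ldots,a_N$ one by one. Given $a_1,\ldots,a_{t-1}$, a coset of $\Lambda$ to which $t$ is assigned can contain the future point $\ba$ only if $a_t$ lies in one particular coset of $\Lambda_t$. These forbidden cosets in $\Z^n$ have total density less than $c'/I\le M^{-n}$. Together with the $M^n-1$ residue classes other than $\Gamma_t$, they do not cover $\Z^n$. Therefore they do not cover $A$, and we pick $a_t\in A$ outside all of them.

The resulting point of $A^N\cap\Gamma$ lies in none of the cosets of Step 4, a contradiction. So $\cov A\le M^n+c'$, which is bounded.
\end{proof}

\section{Singularities of discriminants in several variables}

We work with systems of equations, since this is what maps require. Let $\bA=(A_1,\ldots,A_p)$ and $\C^\bA=\prod\C^{A_i}$. For a germ $F=(f_1,\ldots,f_p)$ at a point $x$ of an $n$-dimensional manifold, put
$$T^1_xF=\O_x^p\Big/\Bigl((f_1,\ldots,f_p)\,\O_x^p+\sum_i\O_x\,\partial_iF\Bigr),\qquad\tau_x=\dim T^1_xF.$$
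We call $x$ a \emph{singular point of $F$} if $\tau_x>0$, that is, if $F(x)=0$ and $dF(x)$ is not surjective. This condition has codimension $n+\epsilon$ in the space of 1-jets at $x$, where $\epsilon=\max(1,p-n)$. We call $F\in\C^\bA$ \emph{versal} if it has finitely many singular points in $T$ and $\C^\bA\to\bigoplus_xT^1_xF$ is surjective.

\begin{defin}\label{defnice}
Let $t(k)$ be the least $t$ such that the germs $(\C^n,0)\to\C^p$ with $\tau_0>t$ have codimension greater than $n+k$. Call $k$ \emph{nice} (for the given $n$ and $p$) if $t(j)\le j$ for all $j\le k$. Put $d(n,p,k)=2k$ if $k$ is nice, and $d(n,p,k)=(k+1)(t(k)+2)$ otherwise.
\end{defin}

\begin{theor}\label{mainth}
Let $k\ge1$ and $d=d(n,p,k)$. Assume one of the following:

(a) $\cov A_i>C(n,d+1)$ for all $i$;

(b) $p=1$, $k\le n$, and $A_1$ is $d$-dense and $k$-fold reduced;

(c) $k=p$, and all $A_i$ are $d$-dense and reduced.

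\noindent Then, outside a Zariski closed set of codimension greater than $k$, every $F\in\C^\bA$ is versal and has at most $k$ singular points. If $k$ is nice, then moreover $\sum_x\tau_x\le k$. For $k=2$, one can take $d=3$ in (b) and (c).
\end{theor}

The proof takes Subsections 3.1--3.4. The first one recalls what we need about contact orbits. The second shows that, under (b) or (c), it is rare to have two singular points with a prescribed ratio. The third combines this with Proposition \ref{proprigid} to separate jets at singular points. The fourth passes from jets to versality.

\subsection{Preliminaries on contact orbits}\label{secprelim}

The following facts are standard; see \cite{avg,mather,mn,wall}. Codimensions are taken in the space of jets of sufficiently high order, with the constant term included.

(i) By Nakayama's lemma, $\mathfrak m_x^{\tau_x}$ annihilates $T^1_xF$, and the condition $\tau_x>t$ depends only on the $(t+1)$-jet. A germ with finite $\tau_x$ is determined up to contact equivalence by its $(\tau_x+1)$-jet. The number $t(k)$ is finite (Tougeron).

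(ii) The contact orbit of a germ with $0<\tau_x<\infty$ has codimension $n+\tau_x$. Consider a family of maps with freely moving marked points $x_1,\ldots,x_s$. Its multijet map is transversal to the product of the contact orbits if and only if the velocities of the family span $\bigoplus T^1_{x_j}F$. In this case the preimage of a product of contact invariant analytic sets has, locally, the same codimension as this product. The velocities of a family that stays in one contact orbit vanish in $T^1$.

(iii) If $k$ is nice, there are finitely many contact orbits with $0<\tau\le k$. Indeed, the germs with $\tau=j$ have codimension at least $n+j$, and each of their orbits has codimension exactly $n+j$.

(iv) The number $k$ is nice whenever the complement of some set of codimension greater than $n+k$ consists of finitely many orbits of finitely determined germs. This holds for $p=1$ and $k\le6$, where the orbits are the simple singularities. It also holds for $k=p$ when $(n,p)$ are nice dimensions.

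(v) (Mather's criterion.) Let $F_u$ be a family with a smooth base $B\ni u$. Suppose that $F_u$ has finitely many singular points and that the velocities map $T_uB$ onto $\bigoplus_xT^1_xF_u$. Then $\{(u,x)\mid F_u(x)=0\}$ is smooth along the fiber over $u$, and the multigerms over $u$ of its projection to $B$ are stable.

\subsection{Two singular points with a prescribed ratio}

For $\xi\in T$, $\xi\ne1$, let $R_\xi\subset\C^\bA$ be the set of $F$ that are singular at both $x$ and $\xi x$ for some $x\in T$.

\begin{lemma}\label{lempair}
In the cases (b) and (c) of Theorem \ref{mainth}, we have $\codim R_\xi>k$. Only $2$-density of the supports is needed here.
\end{lemma}

\begin{proof}
Let $R'$ be the set of $F$ singular at $1$ and $\xi$. Then $R_\xi$ is the union of the translates of $R'$ by $T$, so $\codim R_\xi\ge\codim R'-n$. Write $\chi(a)=\xi^a$, and let $L$ be the space of affine linear functions restricted to the support under consideration.

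(b) By Observation \ref{obsjets}, $R'$ is the annihilator of $L+\chi L$. Put $E=\{l\in L\mid\chi l\in L\}$ and $e=\dim E$. Then $\codim R_\xi\ge(2n+2-e)-n=n+2-e$. If $e\le1$, this exceeds $k$.

Let $e\ge2$, and write $l'=\chi l$ for $l\in E$. For independent $l_1,l_2\in E$, the polynomial $l_1l_2'-l_2l_1'$ vanishes on $A_1$. By 2-density it is zero. Homogenizing and using unique factorization, we get $l_1'=cl_1$ and $l_2'=cl_2$ for a constant $c$. Hence $\chi l=cl$ for all $l\in E$, with the same $c$.

So $\chi$ is constant on $A_1$ outside the common zero set $\Pi$ of $E$, which is either empty or of dimension $n-e$. Since $\xi\ne1$, the set $A_1\setminus\Pi$ is not reduced. Therefore $n-e\ge k-1$, and $\codim R_\xi\ge k+1$.

(c) The supports are reduced, so the $2p$ conditions $F(1)=F(\xi)=0$ are independent. If $p>n$, this already gives $\codim R_\xi\ge2p-n>p$.

Let $p\le n$. Let $J$ be the set of $i$ such that $\chi\in L$ on $A_i$. The functions $\chi$ and $\chi^{-1}$ cannot both be affine on $A_1$: their product is 1, so by 2-density they would be constant. Since $R_\xi=R_{\xi^{-1}}$, we may assume that $1\notin J$.

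Subject to $f_i(1)=f_i(\xi)=0$, the covector $df_i(1)$ runs over the whole $\C^n$ for $i\notin J$, and over a hyperplane for $i\in J$. For fixed $\lambda\in\mathbb P^{p-1}$, the equation $\sum\lambda_i\,df_i(1)=0$ thus imposes $n$ conditions if $\lambda$ is not supported on $J$. It imposes at least $n-1$ conditions otherwise, and such $\lambda$ depend on at most $p-2$ parameters. Hence $\codim R'\ge2p+(n-p+1)$, and $\codim R_\xi\ge p+1$.
\end{proof}

\subsection{Separation of jets at singular points}

Let $\Sigma_s$ be the constructible set of $F\in\C^\bA$ with the following property: some quasipolynomial of weight at most $d$, with exactly $s$ bases, all of them singular points of $F$, vanishes on one of the $A_i$.

\begin{prop}\label{propsep}
In each case of Theorem \ref{mainth}, the $A_i$ are $d$-dense, and $\codim\Sigma_s>k$ for all $s\le k+1$.
\end{prop}

\begin{proof}
In the case (a), no quasipolynomial of weight at most $d+1$ vanishes on $A_i$, by Theorem \ref{thcov}. So the $A_i$ are $d$-dense and all $\Sigma_s$ are empty.

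In the cases (b) and (c) we have $k\le n+\epsilon$ and $d\ge2k$. Suppose that $s\le k+1$ is the least number with $\codim\Sigma_s\le k$. By density, $s\ge2$. Choose an irreducible family of pairs $(F,\varphi)$ as in the definition of $\Sigma_s$, with $i$ fixed and the bases ordered, such that the systems $F$ sweep out a set $S$ of codimension at most $k$. By the minimality of $s$, we may shrink the family so that $S$ misses $\Sigma_{s'}$ for all $s'<s$. Let $Y\subset T^s$ be the set of tuples of bases, and let $Y'\subset T^{s-1}$ be its projection.

Since $2(s-1)\le d$, Observation \ref{obsjets} shows that $\C^\bA$ realizes all tuples of 1-jets at every configuration in $Y'$. So being singular at the points of a given such configuration is a condition of codimension $(s-1)(n+\epsilon)$. It follows that $k\ge(s-1)(n+\epsilon)-\dim Y'$. As $\dim Y\ge\dim Y'$, we get
$$\codim Y\le sn-\dim Y'\le n+k-(s-1)\epsilon\le2n-(s-2)\epsilon.$$
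Thus $s=2$ or $\codim Y<2n$. By Proposition \ref{proprigid}, the ratio of two of the bases is a constant $\xi\ne1$. Then $S\subset R_\xi$, which contradicts Lemma \ref{lempair}.
\end{proof}

\subsection{Versality}

\begin{proof}[Proof of Theorem \ref{mainth}]
Put $t=t(k)$. Since $d\ge t+1$, the space $\C^\bA$ realizes all $(t+1)$-jets at every point. So the systems $F$ with $\tau_x>t$ at some $x$ form a set of codimension greater than $k$. Remove the closures of this set and of $\Sigma_1,\ldots,\Sigma_{k+1}$. Every remaining $F$ has isolated, hence finitely many, singular points.

Take a remaining $F$ and singular points $x_1,\ldots,x_s$ of it, such that
$$s\le k+1,\qquad\sum\tau_{x_j}\le d.\eqno{(*)}$$
By Observation \ref{obsjets}, $\C^\bA$ realizes all tuples of $(\tau_{x_j}-1)$-jets at these points. By (i), it maps onto $\bigoplus T^1_{x_j}F$.

The germs with $\tau\ge u$ have codimension at least $n+u$ if $u=1$, and also if $k$ is nice and $u\le k$. Let $u_1,\ldots,u_s$ be numbers of this kind. By (ii), the conditions $\tau_{x_j}\ge u_j$ have codimension at least $sn+\sum u_j$ in $\C^\bA\times T^s$ near every point satisfying $(*)$. So the remaining systems that have a collection $(*)$ with $\tau_{x_j}\ge u_j$ form a set of codimension at least $\sum u_j$.

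If $k$ is not nice, any $k+1$ singular points satisfy $(*)$. Taking all $u_j=1$, we see that outside a further set of codimension greater than $k$ there are at most $k$ singular points.

Let $k$ be nice, so that all $\tau_x\le k$. If $\sum_x\tau_x>k$, take a minimal collection of singular points whose sum exceeds $k$. It has at most $k+1$ points and its sum is at most $2k$, so it satisfies $(*)$. Taking $u_j=\tau_{x_j}$, we see that $\sum_x\tau_x\le k$ outside a further set of codimension greater than $k$.

In both cases the collection of all singular points of $F$ now satisfies $(*)$, so $F$ is versal.

Finally, let $k=2$ in (b) or (c); this $k$ is nice by (iv). The argument above uses 3-jets at one point, and the collections with Tjurina numbers $(1)$, $(2)$, $(1,1)$, $(2,1)$, $(2,2)$ and $(1,1,1)$. So the quasipolynomials to be excluded have weight at most 3, or weight 4 and two bases, and they have at most three bases. For these, Proposition \ref{proprigid} needs only 3-density and no bound on $\codim Y$. Together with Lemma \ref{lempair}, it excludes them outside a set of codimension greater than 2.
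\end{proof}

\subsection{Consequences for $D_A$}

Let $p=1$. The first parts of Theorems \ref{introcov} and \ref{introexpl} are now proved, and it remains to note the converse bound.

\begin{cor}\label{corconverse}
We have $\ver A\le(n+1)2^{\cov A}$.
\end{cor}

\begin{proof}
Take $\varphi$ from Theorem \ref{thcov}.2. The polynomials singular at all its bases form a subspace of codimension at most $(n+1)2^{\cov A}$. For each of them, $\varphi$ is a nonzero functional on the Tjurina algebra that vanishes on $\C^A$.
\end{proof}

\begin{cor}\label{corshape}
Let $f\in\C^A$ be versal, with singular points $x_1,\ldots,x_s$. Suppose that no restriction of $f$ to a proper face of the convex hull of $A$ has a singular point in $T$. Let $B_j$ be the base of the miniversal deformation of $(f,x_j)$, and let $\Delta_j\subset B_j$ be its discriminant. Then there is a submersion $(\C^A,f)\to\prod B_j$ under which $D_A$ is the union of the preimages of the $\Delta_j$.
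\end{cor}

\begin{proof}
The map that induces our family from the miniversal ones is a submersion, because its differential is $\C^A\to\bigoplus T^1_{x_j}f$. It remains to check that the singular points of polynomials close to $f$ are close to the $x_j$. Otherwise there are $f_i\to f$ with singular points $y_i$ leaving every compact subset of $T$. After rescaling and passing to a subsequence, the vectors $(y_i^a)_{a\in A}$ converge to a vector that equals $cy^a$, $c\ne0$, on a proper face and is zero off it. In the limit, the equations $f_i(y_i)=\partial f_i(y_i)=0$ say that the restriction of $f$ to this face is singular at $y$.
\end{proof}

For $k\le6$, Theorem \ref{mainth} and Corollary \ref{corshape} describe $D_A$ up to codimension $k$, away from the discriminants of the faces. It is locally a transversal union of discriminants of simple singularities whose Milnor numbers add up to at most $k$. For $k=2$ this leaves the node and the ordinary cusp.

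Irreducibility of the nodal stratum is left open in \cite{evy}. For supports with a large covering number, all strata of simple singularities are irreducible.

\begin{cor}
Fix a collection of simple singularities in $n$ variables with total Milnor number $k$. If $\cov A>C(n,3k+2)$, then the polynomials in $\C^A$ with exactly these singularities in $T$ form a nonempty irreducible set of codimension $k$.
\end{cor}

\begin{proof}
Let the Milnor numbers be $\mu_1,\ldots,\mu_s$. By Theorem \ref{thcov}, $\C^A$ realizes all $(\mu_j+1)$-jets at any distinct points $x_j$, together with all 1-jets at any further point. Contact orbits are irreducible. So the tuples $(f,x_1,\ldots,x_s)$ with the prescribed singularities form an irreducible variety of dimension $|A|-k$. Those in which $f$ has a further singular point form a subset of dimension at most $|A|-k-1$. On the complement of this subset, the projection to $\C^A$ has finite fibers.
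\end{proof}

\section{Singularities of maps and projections}

\subsection{Stability}

We use the Sard type argument of \cite{matherproj}.

\begin{lemma}\label{lemsard}
Let $k$ be nice, and let the conclusion of Theorem \ref{mainth} hold. Let $B$ and $\Lambda$ be smooth irreducible varieties with $\dim B=k$, and let $\Psi:B\times\Lambda\to\C^\bA$ be an algebraic submersion. Then, for general $\lambda\in\Lambda$, the variety $\{(u,x)\in B\times T\mid\Psi(u,\lambda)(x)=0\}$ is smooth, and its projection to $B$ is stable.
\end{lemma}

\begin{proof}
For general $\lambda$, the map $\Psi(\cdot,\lambda)$ misses the exceptional set of Theorem \ref{mainth}, since that set has codimension greater than $k$. By \ref{secprelim}(iii), only finitely many contact types occur outside it. So its complement splits into finitely many smooth strata, over each of which the singular points form an \'etale cover and have locally constant contact types. By generic smoothness, $\Psi(\cdot,\lambda)$ is transversal to all these strata for general $\lambda$.

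Let $F=\Psi(u,\lambda)$, and let $S$ be its stratum. Then $\C^\bA$ is the sum of $T_FS$ and the image of $T_uB$. The space $\C^\bA$ maps onto $\bigoplus T^1_xF$, while $T_FS$ maps to zero by (ii). So $T_uB$ maps onto $\bigoplus T^1_xF$, and (v) applies.
\end{proof}

\begin{theor}\label{thmaps}
Let $A_1,\ldots,A_p\subset\Z^n$ contain $0$, be reduced and be $d(n,p,p)$-dense (or $3$-dense, if $p=2$). Let $F\in\C^\bA$ be general.

1. For every $y\in\C^p$, the system $F-y$ is versal and has at most $p$ singular points.

2. If $(n,p)$ are nice dimensions, then $d(n,p,p)=2p$, and $F:T\to\C^p$ is stable.
\end{theor}

\begin{proof}
Apply Theorem \ref{mainth}(c). The map $\Psi:\C^p\times\C^\bA\to\C^\bA$, $\Psi(y,F)=F-y$, is a submersion. So, for general $F$, the systems $F-y$ miss the exceptional set, which has codimension greater than $p$. This is part 1. The variety $\{(y,x)\mid F(x)=y\}$ is the graph of $F$, so part 2 follows from \ref{secprelim}(iv) and Lemma \ref{lemsard}.
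\end{proof}

\begin{theor}\label{thproj}
Let $N\subset\Z^k\times\Z^n$ be finite, and let $A$ be its image in $\Z^n$. Assume that $k$ is nice for $p=1$, and that $A$ satisfies (a) or (b) of Theorem \ref{mainth}. Then the projection $\{f=0\}\to(\C^*)^k$ is stable for general $f\in\C^N$.
\end{theor}

\begin{proof}
The map $\Psi:(\C^*)^k\times\C^N\to\C^A$, $\Psi(u,f)=f(u,\cdot)$, is linear and surjective in $f$ for every $u$. So it is a submersion, and Lemma \ref{lemsard} applies.
\end{proof}

\subsection{Limits of the hypotheses}\label{secexa}

Below $h$ is a large integer, $\omega$ is a primitive cube root of unity, and $\xi=(\omega,1,\ldots,1)$. If the first coordinate on $A$ is never $2$ modulo $3$, then $x^a(\xi^a-1)(\xi^a-\omega)$ vanishes on $A$. So every $f\in\C^A$ that is singular at $x$, $\xi x$ and $\xi^2x$ is non-versal.

\begin{exa}
Let $2\le k\le n$. Let $A_0$ consist of the lattice points of $[0,h]^n$ whose first coordinate is divisible by 3. Obtain $A$ by adding $k-1$ affinely independent points with first coordinate 1. Then $A$ is $(k-1)$-fold reduced and as dense as we like. The hypersurface $D_{A_0}\subset\C^{A_0}$ has codimension $k$ in $\C^A$, and its general element is singular at three points $x,\xi x,\xi^2x$. So $\ver A\le k$.
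\end{exa}

\begin{exa}
Let $A$ consist of the lattice points of $[0,h]^n$ whose first coordinate is $0$ or $1$ modulo $3$, and split $f=f_0+f_1$ accordingly. This $A$ is as dense as we like, and it stays reduced after deleting any hyperplane. The condition that $f_0$ and $f_1$ have a common singular point $x$ has codimension $2(n+1)-n=n+2$. It makes $f$ singular at $x$, $\xi x$ and $\xi^2x$. So $\ver A\le n+2$.
\end{exa}

\begin{exa}
The set $A=\{0,\ldots,h\}\times\{0,1,3\}$ is 2-dense and 2-fold reduced. Write $f=f_0(x)+f_1(x)y+f_3(x)y^3$. The condition that $f_0,f_1,f_3$ have a common root $x_0$ has codimension 2. A general such $f$ is singular at the three points $(x_0,y_j)$, where the $y_j$ are the roots of $f_0'(x_0)+f_1'(x_0)y+f_3'(x_0)y^3$. The values of elements of $\C^A$ at these points span only a plane. So $\ver A\le2$.
\end{exa}

\begin{exa}
In Theorem \ref{intromaps}, density cannot be replaced with a lower bound on the number of monomials. Let
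$$f=\alpha y^3+y\,u(x),\qquad g=\beta y^{-1}+\gamma y^2+v(x),$$
where the constants and the polynomials $u,v$ of degree $h$ are general. Adding constant terms does not affect the singularities of $(f,g)$, and both supports are reduced. For $c=-\alpha\beta/\gamma$ we have
$$(f-c)-\frac\alpha\gamma\,y\,(g-c')=y\Bigl(u(x)-\frac\alpha\gamma\bigl(v(x)-c'\bigr)\Bigr).$$
Choose $c'$ so that the right hand side has a double root $x=x_0$. Then the three solutions of $g(x_0,y)=c'$ give three critical points of $(f,g)$ over $(c,c')$. So this general map is not stable.
\end{exa}

\begin{thebibliography}{99}

\bibitem{avg} V. Arnold, S. Gusein-Zade, A. Varchenko, \emph{Singularities of differentiable maps, I}, Birkh\"auser, 1985.

\bibitem{bm} W. D. Brownawell, D. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. 100 (1986).

\bibitem{hilani} B. El Hilany, \emph{The tropical discriminant of a polynomial map on a plane}, arXiv:2202.05052.

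\bibitem{jems} A. Esterov, \emph{Characteristic classes of affine varieties and Pl\"ucker formulas for affine morphisms}, J. Eur. Math. Soc. 20 (2018).

\bibitem{evy} A. Esterov, L. Vladimirov, A. Yuran, \emph{Whitney fold and cusp for algebraic surfaces, and singularities of discriminants}, arXiv:2609.17448.

\bibitem{ess} J.-H. Evertse, H. P. Schlickewei, W. M. Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. 155 (2002).

\bibitem{fjr} M. Farnik, Z. Jelonek, M. A. S. Ruas, \emph{Whitney theorem for complex polynomial mappings}, arXiv:1703.09683.

\bibitem{forsgard} J. Forsg{\aa}rd, \emph{Defective dual varieties for real spectra}, arXiv:1710.02434.

\bibitem{fs} R. Fr\"oberg, B. Shapiro, \emph{On Vandermonde varieties}, Math. Scand. 119 (2016).

\bibitem{gkz} I. Gelfand, M. Kapranov, A. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

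\bibitem{ichiki} S. Ichiki, \emph{Generic linear perturbations}, arXiv:1607.03220.

\bibitem{laurent} M. Laurent, \emph{\'Equations exponentielles-polyn\^omes et suites r\'ecurrentes lin\'eaires, II}, J. Number Theory 31 (1989).

\bibitem{mather} J. Mather, \emph{Stability of $C^\infty$ mappings}, IV: Publ. Math. IH\'ES 37 (1969); VI: Lecture Notes in Math. 192 (1971).

\bibitem{matherproj} J. Mather, \emph{Generic projections}, Ann. of Math. 98 (1973).

\bibitem{mn} D. Mond, J. J. Nu\~no-Ballesteros, \emph{Singularities of mappings}, Springer, 2020.

\bibitem{ss} H. P. Schlickewei, W. M. Schmidt, \emph{The number of solutions of polynomial-exponential equations}, Compositio Math. 120 (2000).

\bibitem{schmidt} W. M. Schmidt, \emph{The zero multiplicity of linear recurrence sequences}, Acta Math. 182 (1999); \emph{Zeros of linear recurrence sequences}, Publ. Math. Debrecen 56 (2000).

\bibitem{voloch} J. F. Voloch, \emph{Diagonal equations over function fields}, Bol. Soc. Brasil. Mat. 16 (1985).

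\bibitem{wall} C. T. C. Wall, \emph{Finite determinacy of smooth map-germs}, Bull. London Math. Soc. 13 (1981).

\bibitem{wz} J. Weyman, A. Zelevinsky, \emph{Singularities of hyperdeterminants}, Ann. Inst. Fourier 46 (1996).

\bibitem{whitney} H. Whitney, \emph{On singularities of mappings of Euclidean spaces, I}, Ann. of Math. 62 (1955).

\end{thebibliography}

\end{document}
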